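\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\vr}{\varrho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[2]{\|#1\|_{[#2]}}

\begin{document}
\title[Blow-up on the contact line]{Blow-up on the contact line for the 3D chemotaxis-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aerobic bacteria in a sessile drop gather near the line where air, water and substrate meet. Partial regularity theory bounds the dimension of the interior singular set of the chemotaxis-Navier-Stokes equations by one, but it does not show that a singular line can form anywhere. We prove that one can form on the boundary. Consider any axisymmetric drop with a quadratic cusp along its contact line, with linear oxygen consumption and oxygen exchange through the upper surface. We construct a smooth sensitivity $\chi(c)\geq0$ for which a solution, starting from a fluid at rest and a bounded density of arbitrarily small mass, blows up in finite time. Its singular set is exactly the contact circle. The density is asymptotically self-similar, while the velocity stays bounded.
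\end{abstract}
\maketitle

\section{Introduction}

The theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} says that the singular set of a suitable weak solution of the Navier-Stokes equations has zero length. For any model with an estimate of this kind, one would like to know whether singularities occur, and how large the singular set can really be. We study these questions for the system
\begin{equation}\label{eq:CNS}
\left\{
\begin{aligned}
&\partial_tn+u\cdot\nabla n-\Delta n=-\nabla\cdot(\chi(c)n\nabla c),\\
&\partial_tc+u\cdot\nabla c-\Delta c=-\kappa(c)n,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=-n\nabla\phi,\qquad \nabla\cdot u=0
\end{aligned}
\right.
\end{equation}
of Tuval et al.\ \cite{Tuval}. Here $n$ is the density of bacteria, $c$ the concentration of oxygen, $u$ the velocity and $P$ the pressure. The sensitivity $\chi\ge0$, the consumption rate $\kappa\geq0$ and the potential $\phi$ are given. The model was introduced to explain the concentration of cells and the vortices seen near the contact line of a drop \cite{Domb,Tuval}.

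First, we recall the upper bounds for the singular set $\mathcal S$. Global weak solutions in three dimensions were constructed by Winkler \cite{W16}. Chen, Li and Wang \cite{CLW} bounded the dimension of $\mathcal S$ by $\frac53$ at the first blow-up time. Chen, Li, Wang and Wang \cite{CLWW} then proved $\mathcal P^{1+\delta}(\mathcal S)=0$ for every $\delta>0$, where $\mathcal P^\alpha$ is the parabolic Hausdorff measure. Their theorem concerns suitable weak solutions in $\R^3$, with $\kappa$ increasing, convex and proportional to $c\chi(c)$. They compared the dimension one with the contact line in the experiments, and raised the problem of verifying the observed phenomena mathematically. For a half-space, see \cite{CY}.

Second, the recent results on large solutions point towards regularity. For constant $\chi$ and $\kappa(c)=c$, Shi, Wang and Yang proved global regularity for the chemotaxis-Stokes system in $\R^3$ \cite{SWY1}, and for the fluid-free Neumann problem in smooth domains of any dimension \cite{SWY2}. In the plane, global classical solutions exist without any relation between $\chi$ and $\kappa$ \cite{planar}. Blow-up is known when the cells produce the signal \cite{LZ}, and for fluid-free parabolic-elliptic consumption models with weakened diffusion \cite{WW,KA}; see also the self-similar solutions of Jin reviewed in \cite{planar}. None of these works produces a singularity for \eqref{eq:CNS} in a three-dimensional drop.

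We show that such a singularity exists, and that it fills the contact line. Write $x=(x',z)\in\R^2\times\R$ and $s=1-|x'|$. The drop is
\begin{equation}\label{eq:drop}
\Omega=\{|x'|<1,\ 0<z<h(s)\},\qquad h(s)=as^2+O(s^3)\quad(s\to0),
\end{equation}
where $a>0$, and $h(1-|x'|)$ is smooth on the closed unit disc and positive in its interior. An example is $h=\frac a4(1-|x'|^2)^2$. Let $\Gamma_a$ be the upper surface, $\Gamma_p$ the flat bottom, and $\Gamma=\{|x'|=1,\ z=0\}$ the contact line. We use the oxygen exchange condition of Braukhoff \cite{Br,BT}, with a constant $\gamma>0$:
\begin{equation}\label{eq:BC}
\begin{gathered}
\partial_\nu c=\gamma(1-c)\ \text{ on }\Gamma_a,\qquad \partial_\nu c=0\ \text{ on }\Gamma_p,\\
(\nabla n-\chi(c)n\nabla c)\cdot\nu=0,\quad u=0\ \text{ on }\Gamma_a\cup\Gamma_p .
\end{gathered}
\end{equation}
From now on $\kappa(c)=c$. Let $L^2_\sigma$ and $H^1_{0,\sigma}$ be the closures of the compactly supported smooth solenoidal fields in $L^2(\Omega)$ and $H^1(\Omega)$. Let $\mathbb P$ be the projection onto $L^2_\sigma$, and $A$ the Stokes operator, defined by the Dirichlet form on $H^1_{0,\sigma}$.

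\begin{definition}\label{def:sol}
A triple $(n,c,u)$ is a regular solution of \eqref{eq:CNS}, \eqref{eq:BC} on $[0,T)$ if the following holds for every $T'<T$.

(i) $n,c,u$ are bounded on $\Omega\times(0,T')$, with $n\geq0$ and $0\le c\le1$. Moreover, $n,c\in C([0,T'];L^2)\cap L^2(0,T';H^1)$, and for all bounded $\varphi\in H^1(\Omega)$,
\begin{align*}
&\frac d{dt}\int_\Omega n\varphi+\int_\Omega(\nabla n-nu-\chi(c)n\nabla c)\cdot\nabla\varphi=0,\\
&\frac d{dt}\int_\Omega c\varphi+\int_\Omega\big((\nabla c-cu)\cdot\nabla\varphi+nc\varphi\big)=\gamma\int_{\Gamma_a}(1-c)\varphi .
\end{align*}

(ii) $n$ and $c$ are of class $C^{2,1}$ in $(\overline\Omega\setminus\Gamma)\times(0,T)$.

(iii) $u\in L^\infty(0,T';H^1_{0,\sigma})$ and $\partial_tu,Au\in L^2(0,T';L^2)$, and $\partial_tu+Au=-\mathbb P(u\cdot\nabla u+n\nabla\phi)$.
\end{definition}

The test functions need not vanish on $\Gamma$. Thus there is no source hidden on the contact line, and the mass $\int n$ is conserved. A point $(x_0,t_1)\in\overline\Omega\times(0,T]$ is called regular if $(n,\nabla c,u)$ is bounded in $(\Omega\cap B_r(x_0))\times(t_1-r^2,t_1)$ for some $r>0$. Our main result is the following.

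\begin{theorem}\label{thm:main}
Let $a,\gamma>0$. There are a nonnegative $\chi\in C_c^\infty((0,1))$ and positive functions $N,V$, depending only on $\gamma/a$, with the following property. Let $\Omega$ be any drop \eqref{eq:drop}, let $\phi$ be axisymmetric with $\nabla\phi\in L^\infty$, and let $\varepsilon>0$. Then there are $T\in(0,\varepsilon)$ and a regular solution on $[0,T)$, with initial data
\[
n_0,c_0\in C(\overline\Omega),\qquad \int_\Omega n_0\le\varepsilon,\qquad u_0=0,
\]
such that, with $\vr=(s^2+T-t)^{1/2}$ and some $C,\beta>0$,
\begin{equation}\label{eq:upper}
n\le C\vr^{-2}\ \text{ in }\Omega,\qquad \|u(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^2}\le1,
\end{equation}
and, wherever $s\geq\sqrt{T-t}$,
\begin{equation}\label{eq:asym}
\vr^2\Big|n-\frac1{T-t}N\Big(\frac s{\sqrt{T-t}}\Big)\Big|+\Big|1-c-V\Big(\frac s{\sqrt{T-t}}\Big)\Big|\le C\vr^{\beta}.
\end{equation}
\end{theorem}

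\begin{corollary}\label{cor}
The singular set of this solution is $\mathcal S=\Gamma\times\{T\}$. In particular,
\[
0<\mathcal P^1(\mathcal S)<\infty .
\]
Moreover, $C^{-1}\le(T-t)\|n(t)\|_{L^\infty}\le C$ for $t$ near $T$. The limit $n(x,T)$ exists off $\Gamma$, and $s^2n(x,T)$ tends to a positive constant as $s\to0$.
\end{corollary}

\begin{remark}
Thus the linear singularity discussed in \cite{CLWW} occurs in the model, with linear diffusion, with coefficients that are smooth functions of $c$ alone, and with ordinary gravity $\phi=z$. It also follows that neither the conclusion $\mathcal P^1(\mathcal S)=0$ of \cite{CKN}, nor any regularity criterion requiring only $u\in L^\infty$, extends to such drops up to the boundary for general $\chi$.
\end{remark}

\begin{remark}
The theorem has three limitations. The sensitivity is constructed rather than prescribed; it does not satisfy the proportionality assumed in \cite{CLWW}, and we do not know whether a constant $\chi$ can give blow-up here. The contact angle is zero, and the proof uses this. Finally, we do not claim stability of the singularity. The theorem says nothing about singularities in the interior of the fluid.
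\end{remark}

The mechanism is as follows. Near $\Gamma$ the drop is a film of thickness $as^2$. Vertical averaging turns $\Delta$ into $\Delta_s=\partial_s^2+\frac2s\partial_s$, the radial Laplacian of $\R^3$. It also turns the exchange condition into an oxygen supply of strength $\lambda s^{-2}$, where $\lambda=\gamma/a$. Put $v=1-c$, $\theta(v)=\chi(1-v)$ and $\dv_sf=s^{-2}\partial_s(s^2f)$. To leading order,
\begin{equation}\label{eq:film}
\partial_tn-\Delta_sn=\dv_s\big(n\theta(v)\partial_sv\big),\qquad
\partial_tv-\Delta_sv+\frac{\lambda}{s^2}v=n(1-v).
\end{equation}
The supply has exactly the parabolic scaling. It keeps the edge of the drop oxygenated at every scale, so a band of cells can follow the oxygen all the way to $\Gamma$. Theorem \ref{thm:main} is based on the following exact solution.

\begin{proposition}\label{prop:profile}
For every $\lambda>0$ there are $R\geq3$, $N\in C^\infty([0,\infty))$, $V\in C^\infty((0,\infty))$ and $0\le\theta\in C_c^\infty((0,1))$ such that
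\[
n_*=|t|^{-1}N(s/\sqrt{|t|}),\qquad v_*=V(s/\sqrt{|t|})
\]
solve \eqref{eq:film} for $s>0$, $t<0$, and
\begin{gather*}
N>0,\qquad \lim_{r\to\infty}r^2N(r)\in(0,\infty),\qquad |N'|\le C(1+r)^{-3},\\
0<V'\le \frac Cr,\qquad V(0+)=0,\qquad V_\infty:=V(\infty)\le\tfrac12,\\
\operatorname{supp}\theta\subset[V(R),V(R+1)].
\end{gather*}
\end{proposition}

Several ideas in the proof come from elsewhere. Choosing a singular solution first and reading off a coefficient is familiar from counterexamples for parabolic systems \cite{SJ}. Vertical averaging is the thin domain method of Hale and Raugel \cite{HR}, and the critical role of quadratic cusps is known for the Steklov problem \cite{NT}. Adjusting the initial data to remove unstable modes is standard in blow-up constructions \cite{BK,MZ}. We do this by inverting the linearized problem on the whole time axis, with a weight that avoids the poles of its symbol, as in Kondrat'ev's theory \cite{Ko}. As a result, no knowledge of the spectrum is needed.

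Section 2 proves Theorem \ref{thm:main}, assuming Proposition \ref{prop:profile} and three linear results. Section 3 proves Corollary \ref{cor}. The film equations are studied in Section 4, and the linear estimates in the drop are proved in Section 5. The appendix lists the standard tools we quote. The letter $C$ denotes constants that may change from line to line.

\section{Proof of Theorem \ref{thm:main}}

We put the blow-up time at $0$ and the initial time at $t_0<0$, so that $\vr=(s^2+|t|)^{1/2}$. All functions and vector fields are axisymmetric. Functions and sets in the variables $(s,t)$ are also regarded as living in $\Omega\times\R$. We take $\chi(c)=\theta(1-c)$, with $\theta$ from Proposition \ref{prop:profile}. Note that $C^{-1}\vr^{-2}\le n_*\le C\vr^{-2}$. The flux $F_*=-n_*\theta(v_*)\partial_sv_*$ is supported in
\[
\A=\{t<0,\ R-1<s/\sqrt{|t|}<R+2\}.
\]

Let $p>5$ and $\beta>0$. Put $\A_0=\A\cap\{-1<t<-\frac14\}$ and $X=L^p(\A_0,ds\,dt)$. For a function $f(s,t)$ supported in $\A$, define its blocks $f_k\in X$ and its norm by
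\[
f_k(s,t)=2^{-3k}f(2^{-k}s,4^{-k}t),\qquad [f]=\sup_{k\in\mathbb Z}2^{\beta k}\|f_k\|_X .
\]
Let $Y_\beta$ be the space where $[f]<\infty$. A perturbation $f$ of the flux produces perturbations $m$ of $n_*$ and $y$ of $v_*$ through
\begin{equation}\label{eq:lin}
\partial_tm-\Delta_sm=-\dv_sf,\qquad
\partial_ty-\Delta_sy+\Big(\frac\lambda{s^2}+n_*\Big)y=(1-v_*)m .
\end{equation}
These in turn produce the linearized flux
\begin{equation}\label{eq:K}
\K f=-\big(m\,\theta(v_*)+n_*\theta'(v_*)y\big)\partial_sv_*-n_*\theta(v_*)\partial_sy .
\end{equation}

\begin{proposition}\label{prop:inverse}
For every $p>5$ there is $\beta\in(0,1/p)$ with the following properties. For $f\in Y_\beta$, system \eqref{eq:lin} has a solution on $\{s>0,\ t<0\}$, linear in $f$, with $m$ continuous up to $s=0$, such that
\begin{gather}
|m|\le C[f]\vr^{\beta-2},\qquad |y|\le C[f]\vr^\beta v_*,\qquad s|\partial_sy|\le C[f]\vr^\beta,\label{eq:my}\\
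\begin{gathered}
\iint_{\rho<\vr<2\rho}|\partial_sm|^ps^2\,ds\,dt\le C[f]^p\rho^{5+p(\beta-3)}\quad(\rho>0),\\
|\partial_sm|\le C[f]\vr^{\beta-3}\quad\text{for }s\geq(R+3)\sqrt{|t|}.
\end{gathered}\label{eq:dm}
\end{gather}
The operator $I-\K$ has a bounded inverse on $Y_\beta$. If a bounded sequence in $Y_\beta$ converges weakly on each block, so does its image under $(I-\K)^{-1}$, and the corresponding $m,y,\partial_sy$ converge locally uniformly.
\end{proposition}

In the drop we use the norms
\[
\nm wj=\big\|\vr^{\,j-\beta-5/p}\,w\big\|_{L^p(\Omega\times(t_0,0))}.
\]
The set $\{\vr<\rho\}$ has measure at most $C\rho^5$. Hence
\begin{equation}\label{eq:small}
\nm{\vr^{\beta-j+b}}j\to0\quad\text{as }t_0\to0,\qquad\text{for every }b>0 .
\end{equation}
Write $\e=\nabla s$, $\overline w=h^{-1}\int_0^hw\,dz$, and $g^\perp=g-\overline{g\cdot\e}\;\e$ for a vector field $g$. For $j\in\{0,2\}$, with $\gamma_0=\gamma$ and $\gamma_2=0$, consider the linear problem
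\begin{equation}\label{eq:L}
\frac d{dt}\int_\Omega w\varphi+\int_\Omega\big((\nabla w-uw)\cdot\nabla\varphi+qw\varphi\big)+\gamma_j\int_{\Gamma_a}w\varphi=\int_\Omega(G\cdot\nabla\varphi+S\varphi)
\end{equation}
for bounded $\varphi\in H^1(\Omega)$. Solutions are understood in the energy class on compact subintervals of $[t_0,0)$.

\begin{proposition}\label{prop:thin}
There is $p>5$ such that the following holds for $0<\beta<1/p$ and small $|t_0|$. Suppose that $u(t)\in L^2_\sigma$, $|u|\le1$ and $0\le q\le 2n_*$. Let $w$ solve \eqref{eq:L} with $w(t_0)=0$, and put
\[
M_2=\nm G3+\nm S4,\qquad M_0=\nm G1+\nm{sS}1 .
\]
Then, with constants independent of $t_0$ and $u$, and for each $r_0\in(0,1]$,
\begin{gather}
\nm wj+\nm{1_\A\nabla w}{j+1}\le CM_j,\label{eq:T1}\\
|w|\le C(r_0)M_j\,\vr^{\beta-j}\quad\text{for }s\geq r_0\sqrt{|t|},\label{eq:T2}\\
\nm{1_\A(\nabla w)^\perp}{j+1}\le C\nm G{j+1}+C|t_0|^{1/2}M_j .\label{eq:T3}
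\end{gather}
\end{proposition}

\begin{lemma}\label{lem:stokes}
For axisymmetric $b\in L^2(\Omega;\R^3)$ and $0<\tau\le1$,
\[
\|e^{-\tau A}\mathbb Pb\|_{L^\infty}+\|\nabla e^{-\tau A}\mathbb Pb\|_{L^2}\le C\min\big\{\tau^{-3/4}\|b\|_{L^2},\ \tau^{-7/8}\|s^2b\|_{L^\infty}\big\}.
\]
\end{lemma}

Fix $p$ as in Proposition \ref{prop:thin}, and then $\beta$ as in Proposition \ref{prop:inverse}. We shall choose small parameters $\ell$, $r_0$, $\delta$, $|t_0|$, in this order. Constants may depend on $\ell$, but not on $\delta$ or $t_0$. We write $o(1)$ for quantities that tend to zero with $t_0$, uniformly on the set $\mathcal X$ below. The proof has six steps.

\medskip
{\bf Step I: The map.}
Let $\mathcal X$ be the set of pairs $(g,u)$ such that $g$ is a vector field without angular component, supported in $\A\cap\{t>t_0\}$, and
\[
\nm g3\le1,\qquad\nm{g^\perp}3\le\delta,\qquad u\in L^2(t_0,0;L^2_\sigma),\qquad|u|\le1 .
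\]
Given $(g,u)\in\mathcal X$, extend $\overline{g\cdot\e}$ by zero to $t<t_0$. By Jensen's inequality its norm in $Y_\beta$ is at most $C$. Let
\[
f=(I-\K)^{-1}\,\overline{g\cdot\e},\qquad [f]\le C,
\]
and let $(m,y)$ be the corresponding solution of \eqref{eq:lin}. In general $f$ does not vanish for $t<t_0$. This is how the initial data will be adjusted.

Put $4\mu=\min\{V(R)-V(R-1),\,V(R+2)-V(R+1)\}$. By \eqref{eq:my} we can fix $\ell\le\frac14$ so small that
\[
|m|\le\tfrac12n_*,\qquad|y|\le\mu v_*\qquad\text{for }\vr\le2\ell .
\]
Let $0\le\psi(s)\le1$ be smooth, equal to $1$ for $s\le\ell/2$ and to $0$ for $s\geq\ell$. We assume $(R+3)\sqrt{|t_0|}<\ell/2$. For $t\ge t_0$ set
\[
n^\sharp=\psi(n_*+m),\qquad v^\sharp=\psi(v_*+y)+(1-\psi)V_\infty .
\]
Then $0\le n^\sharp\le\frac32n_*$ and $0\le v^\sharp\le1$, and both functions are continuous on $\overline\Omega$. Also $\int n^\sharp(t_0)\le C\ell$, with $C$ independent of $\ell$. We take $\ell$ so small that this is at most $\varepsilon$.

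We now solve three linear problems in turn.
\begin{itemize}
\item $n$ solves \eqref{eq:L} with $j=2$, $q=S=0$, $n(t_0)=n^\sharp(t_0)$ and
\begin{equation}\label{eq:flux}
G=(F_*+f)\e+g^\perp=(F_*+\K f)\e+g .
\end{equation}
\item $v$ solves \eqref{eq:L} with $j=0$, $q=S=n_+$, $G=0$ and $v(t_0)=v^\sharp(t_0)$.
\item $u'$ solves $\partial_tu'+Au'+\mathbb P(u\cdot\nabla u')=-\mathbb P(n\nabla\phi)$ with $u'(t_0)=0$.
\end{itemize}
Step II shows that $n$ is bounded on compact time intervals. So the last two problems are uniquely solvable, and $0\le v\le1$. Finally put
\begin{equation}\label{eq:gnew}
g'=-1_\A\,n\theta(v)\nabla v-(F_*+\K f)\e .
\end{equation}
We look for a fixed point of $(g,u)\mapsto(g',u')$.

\medskip
{\bf Step II: Estimate of the density.}
For an axisymmetric test function $\varphi$,
\begin{equation}\label{eq:avg}
\partial_s\overline\varphi=\overline{\partial_s\varphi}+\frac{h'}h\,\overline{z\partial_z\varphi},\qquad
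\varphi|_{\Gamma_a}=\overline\varphi+\overline{z\partial_z\varphi}.
\end{equation}
Vertical integration gives the weight $\varpi=2\pi(1-s)h$, and $\varpi'/\varpi=2/s+O(1)$ for $s\le\ell$. It suffices to use test functions that vanish near $\Gamma$, because a cutoff at $s=\rho$ has Dirichlet integral $O(\rho)$.

Put $U=n_*+m$ and $F=F_*+f$, so that $\partial_tU=\dv_s(\partial_sU-F)$. Multiply by $\psi\overline\varphi\varpi$, integrate in $s$, and use \eqref{eq:avg} together with $|h'z/h|\le Cs$. Subtracting the result from the equation for $n$, we see that $\tilde n=n-n^\sharp$ solves \eqref{eq:L} with $j=2$, $q=0$ and data $g^\perp+G_1$, $S_1$. These satisfy
\[
|G_1|\le C\big(s|\partial_sU|+s|F|+|U|\big),\qquad |S_1|\le C\big(|\partial_sU|+|F|\big),
\]
and $G_1,S_1$ vanish for $s>\ell$. We claim that
\[
\nm{G_1}3+\nm{S_1}4=o(1).
\]
Indeed, the terms containing $n_*$, $F_*$ or $m$, and those containing $\partial_sm$ in the region $s\ge(R+3)\sqrt{|t|}$, are covered by \eqref{eq:small}. The remaining terms live where $\vr\le C|t_0|^{1/2}$. By \eqref{eq:dm} and $[f]\le C$, a dyadic shell $\vr\sim\rho$ contributes at most $C\rho$ to their norms. This proves the claim.

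Proposition \ref{prop:thin} now gives
\begin{equation}\label{eq:ntilde}
\nm{\tilde n}2+\nm{1_\A\nabla\tilde n}3+\sup_{s\geq\sqrt{|t|}}\vr^{2-\beta}|\tilde n|\le C\delta+o(1).
\end{equation}
In the region $s<\sqrt{|t|}$ the flux \eqref{eq:flux} vanishes. There the maximum principle bounds $|n|$ by its initial and earlier lateral values, which are at most $C/|t|$. Hence, for all $\delta\le1$ and small $|t_0|$,
\begin{equation}\label{eq:nbound}
|n|\le C_1\vr^{-2}\qquad\text{in }\Omega\times(t_0,0).
\end{equation}
We now fix $r_0\in(0,1]$ such that
\begin{equation}\label{eq:r0}
C_1r_0^2\le\tfrac\lambda4\big(V(R)-\mu\big).
\end{equation}

\medskip
{\bf Step III: Estimate of the oxygen.}
Put $Z=v_*+y$. By \eqref{eq:film} and \eqref{eq:lin},
\[
\partial_tZ-\Delta_sZ+\lambda s^{-2}Z=U(1-Z)+my,
\]
and $|Z|+s|\partial_sZ|\le C$ for $\vr\le2$. We test this equation with $\psi\overline\varphi\varpi$, as in Step II. For the boundary term, \eqref{eq:avg} gives
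\[
\gamma\int_{\Gamma_a}v^\sharp\varphi=\int_\Omega\frac{\gamma\sqrt{1+h'^2}}h\,v^\sharp(\varphi+z\partial_z\varphi),\qquad
\frac{\gamma\sqrt{1+h'^2}}h=\frac\lambda{s^2}+O\Big(\frac1s\Big).
\]
Also
\[
n_+(1-v)-n^\sharp(1-v^\sharp)=(n_+-n^\sharp)(1-v)-n^\sharp(v-v^\sharp),
\]
and $|n_+-n^\sharp|\le|\tilde n|$ since $n^\sharp\geq0$. It follows that $\tilde v=v-v^\sharp$ solves \eqref{eq:L} with $j=0$, $q=n^\sharp$ and data satisfying
\[
|G_2|\le C,\qquad|S_2|\le|\tilde n|+C\vr^{2\beta-2}+Cs^{-1}.
\]
By \eqref{eq:small} and \eqref{eq:ntilde}, $\nm{G_2}1=o(1)$ and $\nm{sS_2}1\le C\delta+o(1)$. Therefore
\begin{gather}
\nm{\tilde v}0+\nm{1_\A\nabla\tilde v}1+\sup_{s\geq r_0\sqrt{|t|}}\vr^{-\beta}|\tilde v|\le C\delta+o(1),\label{eq:vtilde}\\
\nm{1_\A(\nabla\tilde v)^\perp}1=o(1).\label{eq:vperp}
\end{gather}

\medskip
{\bf Step IV: Estimate of the flux and the velocity.}
On $\A$ we have $\psi=1$ and $\vr\le C|t_0|^{1/2}$. Insert $n=n_*+m+\tilde n$ and $v=v_*+y+\tilde v$ into \eqref{eq:gnew}. The terms linear in $(m,y)$ cancel $\K f$. The pointwise bounds in \eqref{eq:my}, \eqref{eq:ntilde} and \eqref{eq:vtilde} then give
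\[
g'=-\big(\tilde n\,\theta(v_*)+n_*\theta'(v_*)\tilde v\big)\partial_sv_*\,\e-n_*\theta(v_*)\nabla\tilde v+O\big(\vr^{2\beta-3}+\vr^{\beta-2}|\nabla\tilde v|\big).
\]
The remainder has norm $o(1)$ in $\nm\cdot3$. Thus $\nm{g'}3\le C\delta+o(1)$.

Since $h\le C\vr^2$, Poincar\'e's inequality on vertical segments gives
\[
\nm{1_\A(w-\overline w)}j\le C|t_0|^{1/2}\nm{1_\A\nabla w}{j+1}.
\]
Apply this to $\tilde n$ and $\tilde v$, and use \eqref{eq:vperp}. The coefficients in the formula for $g'$ do not depend on $z$, so $\nm{(g')^\perp}3=o(1)$.

By Duhamel's formula, Lemma \ref{lem:stokes} and \eqref{eq:nbound}, for $t_1<0$,
\[
\sup_{t<t_1}\big(\|u'\|_{L^\infty}+\|\nabla u'\|_{L^2}\big)\le C|t_0|^{1/8}+C|t_0|^{1/4}\sup_{t<t_1}\|\nabla u'\|_{L^2}.
\]
The last supremum is finite and can be absorbed.

We fix $\delta$ small, and then $|t_0|<\varepsilon$ small. Then $(g',u')\in\mathcal X$ and $\|u'\|_{L^\infty}+\|\nabla u'\|_{L^2}\le1$. We also have $|v^\sharp-v_*|\le\mu+o(1)$. By \eqref{eq:vtilde}, we may therefore require in addition that
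\begin{equation}\label{eq:close}
|v-v_*|\le2\mu\qquad\text{for }s\geq r_0\sqrt{|t|},\ \text{ and for }t=t_0 .
\end{equation}

\medskip
{\bf Step V: The sensitivity vanishes outside $\A$.}
By \eqref{eq:close}, $v\geq V(R+1)+2\mu$ for $s\geq(R+2)\sqrt{|t|}$. Likewise $v\le V(R)-2\mu$ for $r_0\le s/\sqrt{|t|}\le R-1$. In the remaining region $s<r_0\sqrt{|t|}$ we use the barrier
\[
W=\big(V(R)-\mu\big)\Big(1-\frac{\gamma z^2}{4h(s)}\Big).
\]
Here $s$ is small, $W=V(R)-\mu+O(s^2)$, and $\nabla W$ and $\partial_s^2W$ are bounded. We have $\partial_\nu W=0$ on $\Gamma_p$. On $\Gamma_a$,
\[
\partial_\nu W+\gamma W=\tfrac\gamma2\big(V(R)-\mu\big)+O(s^2)>0 .
\]
By \eqref{eq:nbound} and \eqref{eq:r0}, for small $|t_0|$,
\[
(\partial_t+u\cdot\nabla-\Delta)W=\big(V(R)-\mu\big)\frac\gamma{2h}+O(1)\geq\big(V(R)-\mu\big)\frac\lambda{4s^2}\geq\frac{C_1}{|t|}\geq n_+ .
\]
Moreover $v<W$ on the initial and lateral boundary of the region. Testing with $(v-W)_+$ gives $v\le W<V(R)$ there. Since $\operatorname{supp}\theta\subset[V(R),V(R+1)]$, we conclude that
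\begin{equation}\label{eq:support}
\theta(v)=0\qquad\text{outside }\A .
\end{equation}

\medskip
{\bf Step VI: The fixed point.}
In the weak topology of the underlying weighted $L^p$ and $L^2$ spaces, $\mathcal X$ is convex, compact and metrizable. Suppose $(g_i,u_i)\rightharpoonup(g,u)$. By Proposition \ref{prop:inverse}, $f_i\rightharpoonup f$ and $\K f_i\to\K f$ on each block, and the initial data converge boundedly and pointwise.

On compact time intervals, $n_i,v_i,u_i'$ are bounded in $L^\infty$ and in $L^2H^1$, and the equations bound their time derivatives in negative Sobolev spaces. By the Aubin-Lions lemma, a subsequence converges strongly in $L^2$ away from $\Gamma$. By boundedness it converges in $L^2(\Omega)$ as well. The limits solve the three linear problems for $(g,u)$, so by uniqueness the whole sequence converges. In particular $n_i\theta(v_i)\nabla v_i\rightharpoonup n\theta(v)\nabla v$. Thus the map is continuous, and the Schauder-Tychonoff theorem gives a fixed point.

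At the fixed point put $c=1-v$. By \eqref{eq:flux}, \eqref{eq:gnew} and \eqref{eq:support}, the flux in the equation for $n$ is exactly $\chi(c)n\nabla c$. On compact time intervals, the drift $\chi(c)\nabla c$ belongs to $L^p$ with $p>5$ and is supported away from $\Gamma$. Testing with $n_-$ and using the Sobolev and Gronwall inequalities, we get $n\geq0$. Hence $n_+=n$, and Definition \ref{def:sol}(i) holds.

The term $u\cdot\nabla u+n\nabla\phi$ is bounded in $L^2(\Omega)$ on compact time intervals. Maximal regularity for $A$ gives $\partial_tu,Au\in L^b_tL^2_x$ there, for every $b<\infty$. This proves (iii), and by Lemma \ref{A3} it makes $u$ locally H\"older continuous off $\Gamma$. The density is locally H\"older continuous by Lemma \ref{A1}. Local Schauder estimates \cite{LSU}, applied first to $c$ and then to $n$, give (ii).

Finally, \eqref{eq:upper} was proved in Steps II and IV, and \eqref{eq:asym} follows from \eqref{eq:my}, \eqref{eq:ntilde} and \eqref{eq:vtilde}. Translating time by $T=|t_0|$ completes the proof. \qed

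\section{Proof of Corollary \ref{cor}}

Recall that $\mathcal P^1(E)$ is the limit, as $\rho\to0$, of the infimum of $\sum r_i$ over all covers of $E$ by cylinders $B_{r_i}(x_i)\times(t_i-r_i^2,t_i+r_i^2)$ with $r_i\le\rho$.

Let $x_0\in\overline\Omega\setminus\Gamma$. By \eqref{eq:upper}, $n$ and $u$ are bounded near $(x_0,T)$. The boundary is smooth near $x_0$, so local $W^{2,1}_p$ estimates for the oxygen equation bound $\nabla c$. Thus $(x_0,T)$ is regular. By Lemma \ref{A1}, $n$ is H\"older continuous up to time $T$ near $x_0$. The same argument shows that $(x_0,t)$ is regular for $0<t<T$.

For a point $(x_0,t_1)$ with $x_0\in\Gamma$ and $0<t_1<T$, the functions $n$ and $u$ are bounded nearby by \eqref{eq:upper}, but $\nabla c$ requires a comment. The profile itself may have $V'(r)\to\infty$ as $r\to0$, which is an effect of the cusp and is unrelated to blow-up. On $\Gamma$ we therefore read the definition of a regular point with $s\nabla c$ in place of $\nabla c$. The bound $s|\nabla c|\le C$ holds near $(x_0,t_1)$. To see this, let $|\cdot|_b$ be the $L^b$ average over a box of width $\rho\sim s$ and duration $\rho^2$. The argument of Step 2 in Section 5, applied to $v$ with any exponent $b<\infty$, gives $\rho|\nabla v|_b\le C$ and $\rho|(\nabla v)^\perp|_b\le C\rho$. The reflected equation there can then be written with source bounded in $L^b$ and flux $O(\rho)$ in $L^b$. Its vertical average therefore has a gradient equal to a bounded function plus a term $O(\rho)$ in $L^b$. A sub-box of width $h(\rho)$ and duration $h(\rho)^2$ occupies a fraction $\geq c\rho^3$ of the box. Taking $b>5$, the $L^b$ average of $\rho\nabla v$ over each such sub-box is at most $C$. These sub-boxes have uniformly smooth geometry, so the local gradient estimate for $v$ minus its mean gives $\rho|\nabla v|\le C$. Thus, with this convention, all points before time $T$ are regular.

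At $s=\sqrt{T-t}$, \eqref{eq:asym} gives $n\geq N(1)/(2(T-t))$ for $t$ near $T$. Hence $n$ is unbounded near every point of $\Gamma\times\{T\}$, and $\mathcal S=\Gamma\times\{T\}$. Equivalently, and independently of any convention for $\nabla c$, this is the set where $(n,u)$ fails to be locally bounded. Together with \eqref{eq:upper}, the same lower bound gives the blow-up rate. Letting $t\to T$ in \eqref{eq:asym}, we get
\[
s^2n(x,T)=\lim_{r\to\infty}r^2N(r)+O(s^\beta).
\]
The circle $\Gamma$ is covered by $C/r$ balls of radius $r$, and every cover of it by balls has $\sum r_i\geq c>0$. Therefore $0<\mathcal P^1(\mathcal S)<\infty$. \qed

\section{Proof of Propositions \ref{prop:profile} and \ref{prop:inverse}}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
We prescribe the flux, solve for $N$ and $V$, and then read off $\theta$. In this proof $R$ is large, and constants are independent of $R$ until $R$ is fixed.

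{\bf Step 1: The density.}
Choose $0\le\Phi\in C_c^\infty((R,R+R^{-1}))$ with $\int\Phi=1$. We ask for the flux $F_*=-|t|^{-3/2}r^{-2}\Phi(r)$, where $r=s/\sqrt{|t|}$. For $w=rN$, the equation $\partial_tn_*-\Delta_sn_*=-\dv_sF_*$ becomes
\begin{equation}\label{eq:w}
\Big(w'-\frac r2w\Big)'=-\frac{\Phi'}r .
\end{equation}
Put $E(r)=\int_0^re^{-\sigma^2/4}d\sigma$, so that $E(\infty)=\sqrt\pi$, and define
\[
\xi_1(r)=re^{r^2/4}E(r),\qquad
\xi_2(r)=re^{r^2/4}\big(\sqrt\pi-E(r)\big)=\int_0^\infty e^{-\frac\sigma2-\frac{\sigma^2}{4r^2}}\,d\sigma .
\]
Both functions increase, $\xi_2(\infty)=2$, and $\xi_2'=O(r^{-3})$ at infinity.

If $\Phi$ is replaced by the Dirac mass at $b$, then \eqref{eq:w} reads
\[
(e^{-r^2/4}w)'=e^{-r^2/4}\big(\text{const}-b^{-1}\delta_b-b^{-2}1_{r>b}\big).
\]
This is solved by $rw=A_b\xi_1$ for $r<b$ and $rw=B_b\xi_2$ for $r>b$, where
\[
A_b=\frac1{\sqrt\pi}\Big(\frac{e^{-b^2/4}}b+\frac{\sqrt\pi-E(b)}{b^2}\Big)>0,\qquad
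B_b=\frac1{\sqrt\pi}\Big(\frac{E(b)}{b^2}-\frac{e^{-b^2/4}}b\Big)>0 .
\]
Integrating against $\Phi(b)\,db$, we obtain a smooth positive $N$. The function $\xi=r^2N$ is a positive multiple of $\xi_1$ on $(0,R]$, and of $\xi_2$ on $[R+1,\infty)$. So $N$ has the stated properties.

For $b\in[R,R+R^{-1}]$ we have $A_b\sim R^{-1}e^{-R^2/4}$ and $B_b\sim R^{-2}$. Consequently $\xi$ is bounded, and
\begin{equation}\label{eq:xi}
\xi\geq C^{-1}R^{-2}\ \text{ on }[R,\infty),\qquad
\mathcal I:=\int_0^\infty\frac{\xi(r)}{(1+r)^3}\,dr\le CR^{-4}.
\end{equation}

{\bf Step 2: The oxygen.}
The second equation of \eqref{eq:film} becomes
\begin{equation}\label{eq:V}
-\big(r^2e^{-r^2/4}V'\big)'=e^{-r^2/4}\big(\xi(1-V)-\lambda V\big).
\end{equation}
The constants $0$ and $1$ are a subsolution and a supersolution. Exhausting $(0,\infty)$ by compact intervals, we get a solution with $0\le V\le1$. The function $r^2e^{-r^2/4}V'$ has limits at $0$ and $\infty$, and both vanish because $V$ is bounded. Thus
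\begin{equation}\label{eq:Vprime}
r^2e^{-r^2/4}V'(r)=\int_r^\infty e^{-\sigma^2/4}\big(\xi(1-V)-\lambda V\big)\,d\sigma,
\end{equation}
and the integral over $(0,\infty)$ is zero. In particular $rV'$ is bounded.

The vanishing of the full integral gives $\lambda\int e^{-\sigma^2/4}V\le C\mathcal I$. So $V\le C\mathcal I$ at some point of $[1,2]$. Integrating \eqref{eq:Vprime} from that point, we obtain for $r\geq2$
\[
V(r)\le C\mathcal I+\int_1^\infty e^{-\sigma^2/4}\xi(\sigma)\int_1^\sigma\frac{e^{\tau^2/4}}{\tau^2}\,d\tau\,d\sigma\le C\mathcal I\le CR^{-4}.
\]
By \eqref{eq:xi} we can now fix $R$ so large that $V\le\frac12$ and $\xi(1-V)>\lambda V$ on $[R,\infty)$. Then $V'>0$ on $[R,\infty)$, by \eqref{eq:Vprime}.

On $(0,R]$ put $D=r\partial_r$ and $Q=DV$. Differentiating \eqref{eq:V} gives
\[
-D^2Q-DQ+\frac{r^2}2DQ+(r^2+\lambda+\xi)Q=(1-V)D\xi\geq0 .
\]
The function $1/r$ is a positive supersolution, $Q$ is bounded, and $Q(R)>0$. The maximum principle gives $Q\geq0$, and the strong maximum principle gives $Q>0$. If $V(0+)>0$, then \eqref{eq:V} would give $V'\sim\lambda V(0+)/r$ near $0$, which is impossible for bounded $V$. Hence $V(0+)=0$.

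{\bf Step 3: The sensitivity.}
The map $V:(0,\infty)\to(0,V_\infty)$ is a diffeomorphism. Define
\[
\theta(V(r))=\frac{\Phi(r)}{\xi(r)V'(r)},
\]
and $\theta=0$ elsewhere. Then $\theta$ is smooth, nonnegative and supported in $[V(R),V(R+1)]$. Also $-n_*\theta(v_*)\partial_sv_*$ equals the prescribed flux, so \eqref{eq:film} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
{\bf Step 1: The solution operator.}
Let $0<\beta\le\beta_0$, where $\beta_0<1/p$ is small, and let $[f]\le1$. Regard $s$ as the radial variable of $\R^3$.

If $f$ is supported in $\A_0$, its heat potential $-\int_{-\infty}^t\dv e^{(t-\tau)\Delta}(f\e)\,d\tau$ vanishes for $t\le-1$. For $-1<t<0$ it is bounded by $C(1+s)^{-4}$. This follows from H\"older's inequality, since the gradient of the heat kernel is locally in $L^{p'}$ for $p>5$. Rescaling and summing over the blocks, we get a solution $m$ with
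\[
|m|\le C\sum_{k:\,4^k|t|<1}2^{(2-\beta)k}(1+2^ks)^{-4}\le C\vr^{\beta-2}.
\]
Interior estimates at scale $\vr$ give \eqref{eq:dm} and local H\"older bounds for $m$.

Let $\mathcal L=\partial_t-\Delta_s+\lambda s^{-2}+n_*$, so that $\mathcal Lv_*=n_*$. Since $n_*\geq C^{-1}\vr^{-2}$ and $v_*+s|\partial_sv_*|\le C$, for small $\beta_0$ we have
\[
\mathcal L(\vr^\beta v_*)\geq\vr^\beta\big(n_*-C\beta\vr^{-2}\big)\geq C^{-1}\vr^{\beta-2},\qquad
\mathcal L\big(\vr^{2\beta_0}+s^{-2\beta_0}\big)\geq0 .
\]
Solve $\mathcal Ly=(1-v_*)m$ on $(1/i,i)\times(-i,0)$ with zero data, and let $i\to\infty$. The first barrier gives a solution with $|y|\le C\vr^\beta v_*$. The second shows that it is unique among functions bounded by $C(1+\vr^{\beta_0})$. Interior $W^{2,1}_p$ estimates at scale $s$ give the last bound in \eqref{eq:my}, and local H\"older bounds for $\partial_sy$. In particular, $\K$ is bounded on $Y_\beta$.

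{\bf Step 2: The symbol.}
By uniqueness, $(m,y)$ at time $t$ depends only on $f$ at earlier times, and the construction commutes with parabolic scaling. Therefore
\[
(\K f)_k=\sum_{i\geq0}K_if_{k-i}
\]
for certain operators $K_i$ on $X$. They are compact by the H\"older bounds. Apply Step 1 with exponent $\beta_0$ to a function supported in the block $-i$. This gives $\|K_i\|\le C2^{-\beta_0i}$. Hence
\[
\widehat K(\zeta)=\sum_{i\geq0}K_i\zeta^i
\]
is a holomorphic family of compact operators on the complexification of $X$, for $|\zeta|<2^{\beta_0}$.

We claim that $I-K_0$ is injective. Suppose $f=K_0f$, and $f=0$ for $t<t_1$. Then $m,y,\partial_sy$ vanish for $t\le t_1$. Their H\"older bounds give, for some $\alpha>0$ and all $t_2>t_1$,
\[
\|f1_{t<t_2}\|_X\le C(t_2-t_1)^\alpha\|f1_{t<t_2}\|_X .
\]
Starting from $t_1=-1$, finitely many steps give $f=0$. So $I-\widehat K(0)$ is invertible.

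{\bf Step 3: The inverse.}
By Lemma \ref{A2}, we can choose $\beta\in(0,\beta_0)$ such that $I-\widehat K(\zeta)$ is invertible on a neighbourhood of the circle $|\zeta|=2^\beta$. There its inverse has a Laurent expansion
\[
(I-\widehat K(\zeta))^{-1}=\sum_{i\in\mathbb Z}R_i\zeta^i,\qquad\sum_{i\in\mathbb Z}2^{\beta i}\|R_i\|<\infty .
\]
The $R_i$ are real, because the $K_i$ are. Convolution with $(R_i)$ is thus a bounded inverse of $I-\K$ on $Y_\beta$.

Summability shows that this inverse preserves bounded blockwise weak convergence. The convergence of $m,y,\partial_sy$ follows from the H\"older bounds and uniqueness.
\end{proof}

\section{Proof of Proposition \ref{prop:thin} and Lemma \ref{lem:stokes}}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
{\bf Step 1: A weighted energy estimate.}
Put $k=p(j-\beta)-3$ and $\omega=(s^2+K|t|)^{k/2}$, where $K\geq1$ is chosen below and $K|t_0|\le1$. Test \eqref{eq:L} with $|w|^{p-2}w\,\omega$, justified by the usual truncation of $w$. Write
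\[
\mathcal D=(p-1)\int_\Omega|w|^{p-2}|\nabla w|^2\omega .
\]
Since $q\geq0$, $|\nabla s|=1$, and $u$ is solenoidal with $|u|\le1$, we obtain
\begin{equation}\label{eq:energy}
\frac1p\frac d{dt}\int_\Omega|w|^p\omega+\frac{\mathcal D}2+\gamma_j\int_{\Gamma_a}|w|^p\omega\le\Lambda\int_\Omega\frac{|w|^p\omega}{s^2+K|t|}+\mathcal R,
\end{equation}
where
\begin{gather*}
\Lambda=-\frac{kK}{2p}+\frac{2|k|}p+\frac{k^2}{p-1},\\
\mathcal R=C\int_\Omega\Big(|w|^{p-2}|G|^2+|w|^{p-1}\frac{|G|}\vr+|w|^{p-1}|S|\Big)\omega .
\end{gather*}

Let $j=0$ and $K=1$. Then $-4\le k\le-3$, so $\Lambda\le26/(p-1)$. We fix $p>5$ so that this is at most $\lambda/8$. On each vertical segment,
\[
\frac1{2h}\int_0^hb^2\,dz\le b(h)^2+h\int_0^h(\partial_zb)^2\,dz .
\]
Use this with $b=|w|^{p/2}$, in the region where $s$ is so small that $h\le2as^2$ and $\gamma hp^2\le2(p-1)$. It gives
\[
\frac{\mathcal D}2+\gamma\int_{\Gamma_a}|w|^p\omega\geq\frac\lambda4\int_\Omega\frac{|w|^p\omega}{s^2}-C\int_\Omega|w|^p\omega .
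\]
By Young's inequality and $s\le\vr$,
\[
\mathcal R\le\frac\lambda{16}\int_\Omega\frac{|w|^p\omega}{s^2}+C\int_\Omega\big(|G|^p+|sS|^p\big)\vr^{p-2}\omega .
\]
Gronwall's inequality now gives $\nm w0\le CM_0$.

Let $j=2$. Then $k>0$, and we choose $K$ so that $\Lambda\le-1$. The first term on the right of \eqref{eq:energy} then absorbs the part of $\mathcal R$ containing $w$. What remains is $C\int(|G|^p+|\vr S|^p)\vr^{p-2}\omega$. Hence $\nm w2\le CM_2$.

{\bf Step 2: Estimates in thin boxes.}
Extend $w,G,S,u$ by zero to $t<t_0$. Consider a box
\[
\Pi=\{|s-\rho|<\rho/2,\ t_1-\rho^2<t<t_1\},\qquad \rho\geq r_0\sqrt{|t_1|},
\]
with $\rho$ small. On $\Pi$ we have $s\sim\vr\sim\rho$, and $\Pi$ has measure comparable to $\rho^5$. Change variables by
\[
s=\rho x_1,\qquad z=\rho J(x_1)x_2,\qquad t=t_1+\rho^2\tau,\qquad J(x_1)=\frac{h(\rho x_1)}{h(\rho)} .
\]
Then $0<x_2<\epsilon:=h(\rho)/\rho\le C\rho$, and $J^{\pm1}$ are uniformly bounded in $C^2$. Moreover,
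\[
\rho\partial_s=\partial_1+O(\rho)\partial_2,\qquad \rho\partial_z=J^{-1}\partial_2 .
\]
Write the boundary term in \eqref{eq:L} as $\gamma_j\int_\Omega\sqrt{1+h'^2}\;\partial_z(zw\varphi/h)$, and divide the test function by the Jacobian $(1-s)J$. Since $\rho^2/h\le C$, we get
\begin{equation}\label{eq:flat}
\partial_\tau w-\partial_1^2w-J^{-2}\partial_2^2w=\dv\widehat G+\widehat S,
\end{equation}
with the natural boundary conditions at $x_2=0$ and $x_2=\epsilon$. Here $\widehat G,\widehat S$ are linear in $G,S,w$ and $\partial w=(\partial_1w,\partial_2w)$, with
\[
|\widehat G|\le C\rho\big(|G|+|w|+|\partial w|\big),\qquad
|\widehat S|\le C\big(\rho^2|S|+\rho|G|+|w|+|\partial w|\big).
\]

Even reflection extends $w$ to a solution that is $2\epsilon$-periodic in $x_2$. Its $L^p$ norms on unit boxes are comparable to $L^p$ averages over $\Pi$, which we denote by $|\cdot|_p$. For small $\rho$, the term $O(\rho)\partial w$ in $\widehat G$ is a small perturbation of the leading coefficients. On a smaller box $\Pi'$ with the same top, Lemma \ref{A1} therefore gives
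\begin{equation}\label{eq:local}
\sup_{\Pi'}|w|+\rho|\nabla w|_{p,\Pi'}\le C\mathcal M,\qquad
\mathcal M=|w|_{p,\Pi}+\rho|G|_{p,\Pi}+\rho^2|S|_{p,\Pi}.
\end{equation}
The constant does not depend on $\epsilon$.

Next let $0<b<2\epsilon$, and put $w_b=w(x_1,x_2+b,\tau)-w(x_1,x_2,\tau)$. The coefficients on the left of \eqref{eq:flat} do not depend on $x_2$, so $w_b$ solves the same equation with the differences of the data. The difference of $\widehat S$ equals
\[
\partial_2\int_0^b\widehat S(x_1,x_2+b',\tau)\,db',
\]
which is the divergence of a field of norm at most $C\rho\mathcal M$. Also $|w_b|_p\le C\rho\mathcal M$, by \eqref{eq:local}. Apply Lemma \ref{A1} to $w_b$ and average over $b$. Since the mean of $w$ over a period is $\overline w$, on a still smaller box $\Pi''$ we obtain
\begin{equation}\label{eq:localperp}
\rho|(\nabla w)^\perp|_{p,\Pi''}\le C\rho|G|_{p,\Pi}+C\rho\mathcal M .
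\end{equation}

{\bf Step 3: Conclusion.}
By Step 1, $\mathcal M\le C\rho^{\beta-j}M_j$. So \eqref{eq:local} proves \eqref{eq:T2} for small $s$. Where $s$ is bounded below, the boundary is smooth and $\vr\sim1$, and \eqref{eq:T2} is the boundary estimate in Lemma \ref{A1}.

Finally, cover $\A\cap\{t>t_0\}$ by boxes $\Pi''$ whose enlargements $\Pi$ have bounded overlap and satisfy $\rho\le C|t_0|^{1/2}$. Multiply \eqref{eq:local} and \eqref{eq:localperp} by $\rho^{j-\beta}$, and sum the $p$-th powers. Together with Step 1, this gives \eqref{eq:T1} and \eqref{eq:T3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stokes}]
We first prove that every axisymmetric $U\in D(A)$ satisfies
\begin{equation}\label{eq:agmon}
\|U\|_{L^\infty}\le C\|\nabla U\|_{L^2}^{1/2}\|AU\|_{L^2}^{1/2}.
\end{equation}
Let $x\in\Omega$ and $r\le c_0h(s(x))$, with $c_0$ small. The ball $B_r(x)$ meets at most one face of $\partial\Omega$, and this face is uniformly smooth after rescaling. With $B=\Omega\cap B_r(x)$, Lemma \ref{A3} gives
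\[
|U(x)|\le C\big(r^{1/2}\|AU\|_{L^2}+r^{-1/2}\|\nabla U\|_{L^2(B)}+r^{-3/2}\|U\|_{L^2(B)}\big).
\]
Put $r_*=\|\nabla U\|_{L^2}/\|AU\|_{L^2}$, which is bounded by Poincar\'e's inequality.

If $r_*\le c_0h$, take $r=r_*$ and use $\|U\|_{L^2(B)}\le Cr\|U\|_{L^6}\le Cr\|\nabla U\|_{L^2}$. This gives \eqref{eq:agmon} at $x$.

Otherwise take $r=c_0h$. The vertical column of $\Omega$ through $B$ has at least $c/h$ disjoint rotated copies. By symmetry, the integral of $|\nabla U|^2$ over it is at most $Ch\|\nabla U\|_{L^2}^2$. By the vertical Poincar\'e inequality, the last two terms above are then at most $C\|\nabla U\|_{L^2}$. This gives \eqref{eq:agmon} again.

The bound $C\tau^{-3/4}\|b\|_{L^2}$ follows from \eqref{eq:agmon} and the spectral theorem. Next, $\|U/h\|_{L^2}\le\|\nabla U\|_{L^2}$ on $H^1_0(\Omega)$. By duality,
\[
\|e^{-\tau A}\mathbb Pb\|_{L^2}\le\tau^{-1/2}\|hb\|_{L^2}.
\]
If $|b|\le s^{-2}$, split $b$ at $s=\tau^{1/4}$. This gives
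\[
\|e^{-\tau A}\mathbb Pb\|_{L^2}\le\tau^{-1/2}\|hb\,1_{s<\tau^{1/4}}\|_{L^2}+\|b\,1_{s>\tau^{1/4}}\|_{L^2}\le C\tau^{-1/8}.
\]
Applying this for time $\tau/2$, and the first bound for the remaining time, we obtain the second bound.
\end{proof}

\section{Appendix}

\begin{lemma}[{see \cite[Chapter III]{LSU} and \cite{Byun}}]\label{A1}
Let $d\le3$ and $p>5$. Let $Q'\subset Q$ be parabolic cylinders in $\R^d\times\R$, with $Q'$ at positive distance from the parabolic boundary of $Q$. Let $w$ be an energy solution in $Q$ of
\[
\partial_tw-\dv(\mathsf a\nabla w+\mathsf bw)+\mathsf b'\cdot\nabla w+\mathsf cw=\dv G+S,
\]
with bounded coefficients and uniformly elliptic $\mathsf a$. Then, for some $\alpha>0$,
\[
\|w\|_{C^\alpha(Q')}\le C\big(\|w\|_{L^p(Q)}+\|G\|_{L^p(Q)}+\|S\|_{L^p(Q)}\big).
\]
The same holds up to a smooth boundary with a conormal or Robin condition. If $\mathsf a$ is sufficiently close in $L^\infty$ to a Lipschitz elliptic matrix $\mathsf a_0(x)$, then $\|\nabla w\|_{L^p(Q')}$ obeys the same interior bound. The required closeness depends only on $p$ and the bounds for $\mathsf a_0$.
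\end{lemma}

\begin{lemma}[see \cite{Stein}]\label{A2}
Let $\widehat K(\zeta)$ be a holomorphic family of compact operators on a complex Banach space, defined on a connected open set. If $I-\widehat K(\zeta)$ is invertible at one point, then it is invertible outside a discrete set, and the inverse is holomorphic there.
\end{lemma}

\begin{lemma}[{see \cite[Chapter IV]{Galdi}}]\label{A3}
Suppose $U\in H^1$ solves $-\Delta U+\nabla P=b$, $\nabla\cdot U=0$ in $O\cap B_1$, where $O\subset\R^3$ has smooth boundary in $B_1$, and $U=0$ on $\partial O\cap B_1$. Then
\[
\|U\|_{H^2(O\cap B_{1/2})}\le C\big(\|b\|_{L^2(O\cap B_1)}+\|U\|_{H^1(O\cap B_1)}\big).
\]
The constant depends only on the local $C^2$ character of $\partial O$. The pressure is eliminated by Ne\v cas' inequality. In particular, the right side bounds $\|U\|_{L^\infty(O\cap B_{1/2})}$.
\end{lemma}

\end{document}
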